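\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{\mathbb R}^n}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cq{{\mathcal Q}}
\def\cl{{\mathcal L}}
\def\cp{{\mathcal P}}
\def\cu{{\mathcal U}}
\def\ls{\lesssim}
\def\ve{\varepsilon}
\newcommand{\dbt}{\dot B^{s,\tau}_{p,q}(\rn)}
\newcommand{\dft}{\dot F^{s,\tau}_{p,q}(\rn)}
\newcommand{\sbb}{b^\tau_{p,q}}
\newcommand{\sff}{f^\tau_{p,q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Failure of the Approximation Property in Besov-Type Spaces and Its Validity in Morrey and $Q$ Spaces}
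\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $s\in\rr$, $p,q\in[1,\infty)$, $p\ne q$ and $\tau\in(0,1/p)$. In this paper, we prove that the Besov-type space $\dbt$ fails Grothendieck's approximation property, and even the compact approximation property. The reason is that this space contains a complemented copy of every separable reflexive $q$-convex Banach lattice. When $q<p$, we also identify its isomorphism class, which determines $q$ and is independent of $s$, $\tau$, $p$ and $n$. In the opposite direction, we show that the Triebel-Lizorkin-type space $\dft$ has the uniform approximation property for all $p\in(1,\infty)$, $q\in[1,\infty]$ and $\tau\in[0,\infty)$. This covers the Morrey spaces and the $Q$ spaces, and extends the theorem of P. W. Jones on $\mathrm{BMO}$. For $p\in(1,\infty)$, $q\in[1,\infty]$ and $\tau\ne1/p$, the approximation problem is thereby settled on both scales.

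\section{Introduction}\label{s1}

The Besov-type spaces $\dbt$ and the Triebel-Lizorkin-type spaces $\dft$ of Yang and Yuan \cite{yy1,yy2} contain the classical Besov and Triebel-Lizorkin spaces, $\mathrm{BMO}(\rn)$, the Morrey spaces and the $Q$ spaces of Ess\'en, Janson, Peng and Xiao \cite{ejpx}. Their real-variable theory is highly developed; see \cite{syy,ysy} and, for a recent extension, \cite{bchyy}. A main aim of that theory is to recover a function from countably many coefficients by a stable linear procedure. Liang, Sawano, Ullrich, Yang and Yuan \cite{lsuyy} achieved this for all parameters by coorbit methods and wavelets. They also observed that, when $\tau>0$, wavelet expansions in these spaces need not converge in norm. This leaves a more basic question. Can every compact subset of such a space be approximated in norm by \emph{some} linear operators of finite rank, if the operators may be adapted to the set?

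This is the approximation property of Grothendieck \cite{gr}. The first Banach space without it was built by Enflo \cite{en}, and the first Banach lattice without it by Szankowski \cite{sz1}. Counterexamples that were not designed for the purpose are rare. The best known one is the algebra of bounded operators on a Hilbert space \cite{sz2}; see the survey \cite{ca}. For the familiar nonseparable function spaces on $\rn$, the answers have been positive. The H\"older-Zygmund spaces are isomorphic to $\ell^\infty$, Jones \cite{jones} proved that $\mathrm{BMO}$ has the uniform approximation property, and Alberti, Cs\"ornyei, Pe\l czy\'nski and Preiss \cite{acpp} proved that $BV$ has the bounded approximation property. As far as we know, no space from the standard smoothness scales on $\rn$ has been shown to fail the approximation property.

We prove that most Besov-type spaces in the Morrey range $\tau\in(0,1/p)$ fail it. More precisely, let $p\in[1,\infty)$, $q\in[1,\infty]$ and $\tau\in(0,1/p)$. Then
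$$\dbt\ \text{has the approximation property if and only if}\ q=p\ \text{or}\ q=\infty;$$
see Theorem \ref{t5.1} below. The failure already occurs on a separable reflexive complemented subspace, and compact operators do no better than operators of finite rank. The same theorem shows that the Triebel-Lizorkin-type scale behaves in the opposite way: $\dft$ has the uniform approximation property whenever $p\in(1,\infty)$, $q\in[1,\infty]$ and $\tau\in[0,\infty)$.

The negative result comes from a structure theorem. In Theorem \ref{t3.1} we show that, for $p\ne q<\infty$ and $\tau\in(0,1/p)$, the space $\dbt$ is complementably universal for a large class of $q$-convex Banach lattices. When $q<p$, it is isomorphic to one space $U_q$ that depends on $q$ alone. Universal spaces of this kind were constructed abstractly by Pe\l czy\'nski \cite{pe2} and Johnson \cite{jo}. The new point is that a concrete smoothness norm produces them. We place a Cantor-type set on each of many frequency levels. Because $p\ne q$, the branching of these sets can be tuned so that successive generations of dyadic cubes measure any prescribed list of weighted $\ell^q$ norms; see Proposition \ref{p3.1}. A limiting argument of Johnson \cite{jo} then gives universality, and Szankowski's lattice \cite{sz1} gives the failure of the approximation property.

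The positive result comes from Theorem \ref{t4.1}, which concerns an arbitrary maximum of $\ell^p$ norms over a nested family of sets. Jones's theorem corresponds to $p=2$ and the Carleson condition on the dyadic tree. The idea of sorting the dyadic cubes into finitely many classes and averaging over the classes is already present in \cite{jones}; see also \cite{mu}. Our proof needs no relation between the tree and an underlying measure, which is what allows the Morrey and $Q$ norms. It uses an energy increment argument, of the kind familiar from Szemer\'edi's regularity lemma, followed by a reduction to trees of bounded height.

One borderline family of Besov-type spaces is not decided here, namely $\tau=1/p$ with $p<q<\infty$; see Remark \ref{r5.1}.

In Section \ref{s2} we fix notation and state the known results that we use. Section \ref{s3} contains the universality theorem, and Section \ref{s4} the approximation theorem on trees. These two sections are independent of each other. They are combined in Section \ref{s5}.

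\section{Preliminaries}\label{s2}

Subsection \ref{s2.1} introduces the function spaces and their wavelet models. Subsection \ref{s2.2} collects what we need from Banach space theory.

\subsection{Notation and Basic Spaces}\label{s2.1}

We write $\cq$ for the set of dyadic cubes of $\rn$, $\cq_j$ for those of side length $2^{-j}$, and $j_Q:=j$ when $Q\in\cq_j$. The cardinality of a set $A$ is $\sharp A$, and its indicator is $\chi_A$. The symbol $\ls$ denotes an inequality up to a constant that does not depend on the quantities being varied. Scalars are complex, and real Banach lattices are identified with their complexifications.

Let $\mathcal S_\infty(\rn)$ be the space of Schwartz functions all of whose moments vanish. Fix a Schwartz function $\varphi$ whose Fourier transform is supported in $\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$. Put $\varphi_j:=2^{jn}\varphi(2^j\cdot)$.

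\begin{definition}\label{d2.1}
Let $s\in\rr$, $\tau\in[0,\infty)$, $p\in[1,\infty)$ and $q\in[1,\infty]$. The spaces $\dbt$ and $\dft$ consist of the $f\in\mathcal S'_\infty(\rn)$ for which, respectively,
$$\sup_{P\in\cq}\frac1{|P|^\tau}\Big\{\sum_{j\ge j_P}2^{jsq}\|\varphi_j*f\|_{L^p(P)}^q\Big\}^{1/q}
\quad\text{and}\quad
\sup_{P\in\cq}\frac1{|P|^\tau}\Big\|\Big\{\sum_{j\ge j_P}2^{jsq}|\varphi_j*f|^q\Big\}^{1/q}\Big\|_{L^p(P)}$$
are finite. The sequence spaces $\sbb$ and $\sff$ consist of the $t=\{t_Q\}_{Q\in\cq}$ for which, respectively,
\begin{align*}
\|t\|_{\sbb}&:=\sup_{P\in\cq}\frac1{|P|^\tau}\Big\{\sum_{j\ge j_P}\Big[\sum_{Q\in\cq_j,\,Q\subset P}|t_Q|^p\Big]^{q/p}\Big\}^{1/q},\\
\|t\|_{\sff}&:=\sup_{P\in\cq}\frac1{|P|^\tau}\Big\|\Big\{\sum_{Q\subset P}|t_Q|^q\chi_Q\Big\}^{1/q}\Big\|_{L^p(P)}
\end{align*}
are finite. Sums of $q$-th powers are replaced by suprema when $q=\infty$.
\end{definition}

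The sequence spaces of \cite{yy2,lsuyy} differ from these by a power of $|Q|$ in the coordinate $Q$, which absorbs the parameter $s$. The next lemma is the wavelet characterization \cite[Theorem 6.1]{lsuyy} for the Lemari\'e-Meyer wavelets. The coefficient map is onto by orthonormality and the molecular synthesis theorem of \cite{yy2}.

\begin{lemma}\label{l2.1}
For the parameters of Definition \ref{d2.1}, $\dbt$ is isomorphic to the direct sum of $2^n-1$ copies of $\sbb$, and $\dft$ to the direct sum of $2^n-1$ copies of $\sff$.
\end{lemma}

Let $X$ be a Banach lattice of sequences on a countable set which contains the unit vectors. A \emph{finite section} of $X$ is the subspace of sequences supported in a given finite set. We call $X$ a \emph{Fatou sequence space} if it consists of all sequences whose restrictions to finite sets have bounded norms, and its norm is the supremum of these norms. Such a space is the dual of the closed span of its coordinate functionals, which is a separable Banach lattice with order continuous norm. Both $\sbb$ and $\sff$, as well as their finite direct sums, are Fatou sequence spaces.

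\subsection{Approximation Properties and Banach Lattices}\label{s2.2}

For Banach spaces $X$ and $Y$, we write $X\prec Y$ if there are bounded linear operators $S:X\to Y$ and $R:Y\to X$ with $RS=\mathrm{id}_X$. Equivalently, $X$ is isomorphic to a complemented subspace of $Y$.

\begin{definition}\label{d2.2}
(i) A Banach space $X$ has the \emph{approximation property} if, for every compact $K\subset X$ and every $\ve>0$, there is a bounded linear operator $T$ of finite rank with $\|Tx-x\|\le\ve$ for all $x\in K$. If $T$ is only required to be compact, $X$ has the \emph{compact approximation property}.

(ii) A family of Banach spaces has the \emph{uniform approximation property} if there are a constant $\Lambda$ and a function $N(m,\ve)$ with the following property. For every member $X$, all $x_1,\dots,x_m$ in its unit ball and every $\ve>0$, some linear operator $T$ on $X$ satisfies
$$\|T\|\le\Lambda,\qquad \operatorname{rank}T\le N(m,\ve),\qquad \max_i\|Tx_i-x_i\|\le\ve.$$
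\end{definition}

For a single space, (ii) is the property introduced by Pe\l czy\'nski and Rosenthal \cite{pr}, and it implies (i). All three properties pass to finite direct sums. They also pass from $Y$ to $X$ when $X\prec Y$, by replacing $T$ with $RTS$. In the case of (ii), the new $\Lambda$ and $N$ depend only on the old ones and on $\|R\|\|S\|$.

\begin{lemma}\label{l2.2}
If the family of finite sections of a Fatou sequence space $X$ has the uniform approximation property, then so does $X$.
\end{lemma}

\begin{proof}
Let $P_\nu$ be the restriction to the first $\nu$ coordinates, and let $T_\nu$ be the operator on $P_\nu X$ provided for $P_\nu x_1,\dots,P_\nu x_m$. Fix a free ultrafilter $\cu$ on $\nn$, and define $Tx$ as the coordinatewise limit of $T_\nu P_\nu x$ along $\cu$. The norm of $X$ is lower semicontinuous under coordinatewise convergence. Hence $\|T\|\le\Lambda$ and $\|Tx_i-x_i\|\le\ve$. Any determinant formed from $N+1$ coordinates of $N+1$ vectors in the range of $T$ is a limit of determinants that vanish. Thus $\operatorname{rank}T\le N$.
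\end{proof}

Let $q\in[1,\infty)$. A Banach lattice is \emph{$q$-convex with constant $M$} if
$$\Big\|\Big(\sum_k|x_k|^q\Big)^{1/q}\Big\|\le M\Big(\sum_k\|x_k\|^q\Big)^{1/q}$$
for all finite families $\{x_k\}$. Concavity is defined by the reverse inequality; see \cite[Section 1.d]{lt}. We use the following theorem of Szankowski \cite{sz1} in the form given in \cite[Theorem 1.g.2]{lt}.

\begin{lemma}\label{l2.3}
If $1\le r<u<\infty$, then $\ell^u(L^r(0,1))$ has a closed sublattice that fails the compact approximation property.
\end{lemma}

The failure persists after complexification, since a real space is complemented in its complexification.

\section{Complemented Subspaces of Besov-Type Spaces}\label{s3}

In this section we assume that $p,q\in[1,\infty)$ and that
\begin{equation}\label{3.1}
\text{either}\quad p\ne q\ \text{ and }\ \tau\in(0,1/p),\qquad\text{or}\quad q<p\ \text{ and }\ \tau=1/p.
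\end{equation}
Let $\mathcal E_q$ be the countable family of all spaces $E=(\cc^m,\|\cdot\|_E)$ with
\begin{equation}\label{3.2}
\|a\|_E=\max_{1\le l\le M}\Big(\sum_{k=1}^m|w_{l,k}a_k|^q\Big)^{1/q},
\end{equation}
where $m,M\in\nn$ and the $w_{l,k}$ are positive rational numbers. Let $U_q$ be the $\ell^\infty$-sum of a sequence in which each member of $\mathcal E_q$ occurs infinitely often. This is a $q$-convex Fatou sequence space, and $\ell^\infty(U_q)$ is isometric to $U_q$.

\begin{theorem}\label{t3.1}
Let $s\in\rr$, and let $p$, $q$ and $\tau$ satisfy \eqref{3.1}.

{\rm (i)} If a $q$-convex Banach lattice $X$ is the dual of a separable Banach lattice with order continuous norm, then $X\prec U_q\prec\dbt$. In particular, this holds for every separable reflexive $q$-convex Banach lattice and every $q$-convex Fatou sequence space.

{\rm (ii)} If $q<p$, then $\dbt$ is isomorphic to $U_q$.

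{\rm (iii)} The spaces $U_q$, $q\in[1,\infty)$, are pairwise non-isomorphic.
\end{theorem}

\begin{remark}\label{r3.1}
Every Banach lattice is $1$-convex. Thus, for $p\in(1,\infty)$ and $\tau\in(0,1/p]$, the single space $\dot B^{s,\tau}_{p,1}(\rr)$ contains a complemented copy of every separable reflexive Banach lattice. By Lemma \ref{l2.1}, it also contains a complemented copy of every space in Definition \ref{d2.1}, in every dimension.
\end{remark}

The proof of Theorem \ref{t3.1} rests on the following finite-dimensional construction.

\begin{proposition}\label{p3.1}
Assume \eqref{3.1}, and let $E\in\mathcal E_q$. Then there are linear operators $S:E\to\sbb$ and $R:\sbb\to E$ such that $RS=\mathrm{id}_E$, $\|S\|\le1$ and $\|R\|\le4^n$. Both involve only the coordinates $Q\subset[0,1)^n$.
\end{proposition}

\begin{proof}
We first describe a family of complemented subspaces, and then choose one that is close to $E$.

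\emph{Step 1.} Let $\Delta:=\{0,1\}^n$. By binary expansion, we identify the subcubes of $[0,1)^n$ in $\cq_i$ with the words in $\Delta^i$. Take an integer $H\ge0$, a set $I_0\subset\{1,\dots,H\}$ and sets $I_1,\dots,I_m\subset\{1,\dots,H\}\setminus I_0$. Put
$$\Omega:=\{x\in\Delta^H:\ x_i=0\ \text{for all}\ i\in I_0\}.$$
To each pair $(k,\sigma)$, with $k\in\{1,\dots,m\}$ and $\sigma\in\Delta^{I_k}$, assign a level $j(k,\sigma)\ge H$, using different levels for different pairs. For $x\in\Omega$, let $\cq(k,x)$ be the set of dyadic subcubes of $x$ of level $j(k,x|_{I_k})$. The sets $\cq(k,x)$ are pairwise disjoint. Define
$$(Sa)_Q:=a_k\Big(\frac{|Q|}{|x|}\Big)^{1/p}\quad\text{for}\ Q\in\cq(k,x),$$
where $|x|=2^{-nH}$, and let all other coordinates of $Sa$ be zero. Define also
$$(Rt)_k:=\frac1{\sharp\Omega}\sum_{x\in\Omega}\ \sum_{Q\in\cq(k,x)}\Big(\frac{|Q|}{|x|}\Big)^{1-1/p}t_Q.$$
Then $RS$ is the identity of $\cc^m$. For $0\le i\le H$, set
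$$\alpha_{i,k}:=\sharp\big(I_k\cap\{i+1,\dots,H\}\big),\qquad
\beta_{i,k}:=\sharp\big(\{i+1,\dots,H\}\setminus(I_0\cup I_k)\big)$$
and $c_{i,k}:=2^{n(i\tau+\alpha_{i,k}/q+\beta_{i,k}/p)}$. We claim that $S$ and $R$ are contractions when $\cc^m$ carries the norm
\begin{equation}\label{3.3}
\|a\|_*:=\max_{0\le i\le H}\Big(\sum_{k=1}^m|c_{i,k}a_k|^q\Big)^{1/q}.
\end{equation}

Let $0\le i\le H$, and let $P\in\cq_i$ be such that $\Omega_P:=\{x\in\Omega:x\subset P\}$ is not empty. For each $k$, the map $x\mapsto x|_{I_k}$ takes $2^{n\alpha_{i,k}}$ values on $\Omega_P$, and it takes each of them $2^{n\beta_{i,k}}$ times. Hence the term of $\|Sa\|_{\sbb}$ indexed by $P$ equals the $i$-th term of \eqref{3.3}. A cube that strictly contains $[0,1)^n$ gives less than the term $i=0$. A cube $P$ contained in some $x\in\Omega$ gives at most
$$|P|^{-\tau}\Big(\frac{|P|}{|x|}\Big)^{1/p}\|a\|_{\ell^q}\le|x|^{-\tau}\|a\|_{\ell^q},$$
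because $\tau\le1/p$. This is the term $i=H$. All other cubes give zero, so $\|Sa\|_{\sbb}=\|a\|_*$.

To estimate $R$, put $z_{k,x}:=(\sum_{Q\in\cq(k,x)}|t_Q|^p)^{1/p}$. By H\"older's inequality, $|(Rt)_k|$ is at most the mean of $z_{k,x}$ over $\Omega$. Let $i$ and $P$ be as above, and let $z_{k,P}$ be the mean of $z_{k,x}$ over $\Omega_P$. Two applications of Jensen's inequality yield
$$2^{n(\alpha_{i,k}/q+\beta_{i,k}/p)}z_{k,P}
\le\Big\{\sum_{\sigma\in\Delta^{I_k}}\Big[\sum_{x\in\Omega_P,\ x|_{I_k}=\sigma}z_{k,x}^p\Big]^{q/p}\Big\}^{1/q}.$$
Different pairs $(k,\sigma)$ occupy different levels, and so
$$\Big(\sum_{k=1}^m(c_{i,k}z_{k,P})^q\Big)^{1/q}\le\|t\|_{\sbb}.$$
For fixed $i$, the nonempty sets $\Omega_P$ partition $\Omega$ into parts of equal size. Averaging over these $P$ and using Minkowski's inequality, we obtain $\|Rt\|_*\le\|t\|_{\sbb}$. This proves the claim.

\emph{Step 2.} By rescaling the coordinates of $\cc^m$, we may multiply $c_{i,k}$ by any positive factor that depends only on $k$. Write the resulting weights as $2^{n\gamma_{i,k}}$, and regard $\gamma_i:=(\gamma_{i,k})_{k=1}^m$ as a walk in $\rr^m$ with an arbitrary starting point. Its increments are
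$$\gamma_{i,k}-\gamma_{i-1,k}=
\begin{cases}
\tau,& i\in I_0,\\
\tau-1/q,& i\in I_k,\\
\tau-1/p,& i\notin I_0\cup I_k.
\end{cases}$$
Put $\delta:=|1/p-1/q|$, $\eta:=\max\{1/p,1/q\}-\tau$ and $\mathbf 1:=(1,\dots,1)$. By \eqref{3.1}, the numbers $\delta$, $\eta$ and $\tau$ are positive. Every finite walk whose steps are of the form
$$\tau\mathbf 1\qquad\text{or}\qquad-\eta\mathbf 1+\delta e\quad\text{with}\ e\in\{0,1\}^m$$
arises from some choice of $H,I_0,\dots,I_m$.

Let $E$ be as in \eqref{3.2}, and define $v^l\in\rr^m$ by $w_{l,k}=2^{nv^l_k}$. Inequalities between vectors are meant coordinatewise. We construct a walk such that
\begin{itemize}
\item[(a)] each point $\gamma$ of the walk satisfies $\gamma\le v^l$ for some $l$;
\item[(b)] for each $l$, some point $\gamma$ of the walk satisfies $v^l-(\delta+\tau)\mathbf 1\le\gamma\le v^l$.
\end{itemize}
Start at $v^1$. Suppose that the walk has reached a point $\gamma\le v^l$, where $l<M$, and let $v:=v^{l+1}$. Choose $\theta$ so large that all the integers $N_k:=\lfloor(v_k+\theta-\gamma_k)/\delta\rfloor$ are nonnegative, and put $N:=\max_kN_k$. Then choose $L\in\nn$ so large that
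$$\gamma+(\delta N-L\eta)\mathbf 1\le v\qquad\text{and}\qquad\theta':=\theta-(L+N)\eta\le0.$$
First make $L$ steps $-\eta\mathbf 1$. They stay below $v^l$. Next make $N$ steps $-\eta\mathbf 1+\delta e$, with $e_k=1$ in exactly $N_k$ of them. They stay below $v$ and end at a point $\gamma'$ with
$$v+(\theta'-\delta)\mathbf 1\le\gamma'\le v+\theta'\mathbf 1.$$
Finally make $\lfloor-\theta'/\tau\rfloor$ steps $\tau\mathbf 1$. They stay below $v$ and end at a point satisfying (b) for $l+1$.

By (a) and (b), the rescaled norm \eqref{3.3} lies between $2^{-n(\delta+\tau)}\|\cdot\|_E$ and $\|\cdot\|_E$. Since $\delta+\tau\le2$, Proposition \ref{p3.1} follows.
\end{proof}

The next lemma is the lattice form of an argument of Johnson \cite{jo}.

\begin{lemma}\label{l3.1}
If $X$ is as in Theorem \ref{t3.1}(i), then $X\prec U_q$.
\end{lemma}

\begin{proof}
Write $X=Z^*$. By \cite[Theorem 1.b.14]{lt}, $Z$ is a lattice of functions on a probability space in which the simple functions are dense. Since $Z$ is separable, it has an increasing sequence of finite-dimensional sublattices $F_\nu$ with dense union. Let $M$ be the $q$-convexity constant of $X$. By the duality between convexity and concavity \cite[Proposition 1.d.4]{lt}, $Z$ and its sublattices are $q'$-concave with constant $M$. Hence each $F_\nu^*$ is $q$-convex with constant $M$.

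The map $x\mapsto(x|_{F_\nu})_\nu$ is a contraction from $X$ into $(\bigoplus_\nu F_\nu^*)_{\ell^\infty}$. It has a contractive left inverse. This sends $(y_\nu)_\nu$ to the functional given on $\bigcup_\nu F_\nu$ by $z\mapsto\lim_{\cu}y_\nu(z)$, where $\cu$ is a free ultrafilter.

It remains to see that $F_\nu^*$ is $2M$-isomorphic to a member of $\mathcal E_q$. Identify it with $\cc^m$, and let $K\subset[0,\infty)^m$ be the convex hull of the vectors $(|a_k|^q)_k$ with $\|a\|\le1$. If $g$ denotes the Minkowski functional of $K$, then $q$-convexity gives
$$g\big((|a_k|^q)_k\big)\le\|a\|^q\le M^qg\big((|a_k|^q)_k\big).$$
The set $K$ is compact, convex and stable under decreasing coordinates. So $g$ is the supremum of a bounded family of linear forms with nonnegative coefficients. Replacing this family by a sufficiently fine finite net, with coefficients that are $q$-th powers of positive rationals, gives a norm of the form \eqref{3.2}.
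\end{proof}

To distinguish the spaces $U_q$, we use a disjointification in the spirit of Kadec and Pe\l czy\'nski \cite{kp}.

\begin{lemma}\label{l3.2}
If $1<r<q<\infty$ and $r\ne2$, then $\ell^r\not\prec U_q$.
\end{lemma}

\begin{proof}
Suppose that $\ell^r\prec U_q$. Let $Z$ be the $\ell^1$-sum whose dual is $U_q$, and regard both as sequence spaces on the same countable set. Fix $N\in\nn$. By the principle of local reflexivity, there are $u_1,\dots,u_N\in U_q$ and $v_1,\dots,v_N\in Z$ such that $\langle u_k,v_k\rangle=1$ and
$$\Big\|\sum_ka_ku_k\Big\|_{U_q}\ls\|a\|_{\ell^r},\qquad\Big\|\sum_ka_kv_k\Big\|_Z\ls\|a\|_{\ell^{r'}},$$
with constants independent of $N$. By Khintchine's inequality, applied in each coordinate, we have
\begin{equation}\label{3.4}
\Big\|\Big(\sum_{k\in A}|u_k|^2\Big)^{1/2}\Big\|_{U_q}\ls(\sharp A)^{1/r},\qquad
\Big\|\Big(\sum_{k\in A}|v_k|^2\Big)^{1/2}\Big\|_Z\ls(\sharp A)^{1/r'}
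\end{equation}
for all $A\subset\{1,\dots,N\}$.

Put $\pi_k:=|u_kv_k|$ and $\pi:=N^{-1}\sum_k\pi_k$, so that $1\le\|\pi_k\|_{\ell^1}\ls1$. Fix $M\in\nn$, and let $D_k:=\{y:\pi_k(y)>2M\pi(y)\}$. H\"older's inequality gives the pointwise bound
$$\sum_k\pi_k(1-\chi_{D_k})\le(2M\pi)^{1/3}\Big(\sum_k|u_k|^2\Big)^{1/3}\Big(\sum_k|v_k|\Big)^{2/3},$$
and the same bound with $u_k$ and $v_k$ interchanged. By \eqref{3.4} and H\"older's inequality again, the $\ell^1$ norm of the left-hand side is $\ls M^{1/3}N^{2(1+\varrho)/3}$, where $\varrho:=\min\{1/r,1/r'\}<1/2$. Hence $N^{-1}\sum_k\|\pi_k\chi_{D_k}\|_{\ell^1}\ge1/2$ when $N$ is large.

Each point belongs to at most $N/(2M)$ of the sets $D_k$. Choose $k_1,\dots,k_M$ independently and uniformly from $\{1,\dots,N\}$, and put $D_i':=D_{k_i}\setminus\bigcup_{l\ne i}D_{k_l}$. These sets are disjoint, and the expectation of $\sum_i\|\pi_{k_i}\chi_{D_i'}\|_{\ell^1}$ is at least $M/4$. Thus, for some $A$ with $\sharp A\le M$,
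$$\frac M4\le\Big\langle\Big(\sum_{k\in A}|u_k|^q\Big)^{1/q},\Big(\sum_{k\in A}|v_k|^2\Big)^{1/2}\Big\rangle\ls M^{1/q+1/r'},$$
by $q$-convexity and \eqref{3.4}. Since $r<q$, this is impossible for large $M$.
\end{proof}

We can now assemble the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{t3.1}]
(i) By Lemmas \ref{l2.1} and \ref{l3.1}, it suffices to prove that $U_q\prec\sbb$. Write $U_q=(\bigoplus_{\nu\ge1}E_\nu)_{\ell^\infty}$, and consider the disjoint dyadic cubes $P_\nu:=2^{-\nu}[1,2)^n$. Moving a sequence from the subcubes of $[0,1)^n$ to those of $P_\nu$ and multiplying it by $|P_\nu|^\tau$ preserves its norm in $\sbb$. So Proposition \ref{p3.1} gives operators $S_\nu$ and $R_\nu$ for $E_\nu$ that involve only subcubes of $P_\nu$. Define
$$S\big((a^\nu)_\nu\big):=\sum_\nu S_\nu a^\nu,\qquad Rt:=(R_\nu t)_\nu,$$
where the sum is taken coordinatewise. Then $RS=\mathrm{id}$ and $\|R\|\le4^n$.

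Let $\sup_\nu\|a^\nu\|\le1$ and $P\in\cq$. If $P$ lies in some $P_\nu$, then its term in the norm of $\sum_\nu S_\nu a^\nu$ is at most $1$. Otherwise, each $P_\nu$ is contained in $P$ or disjoint from it. The triangle inequality then bounds that term by
$$|P|^{-\tau}\sum_{P_\nu\subset P}|P_\nu|^\tau\le(1-2^{-n\tau})^{-1}.$$
Hence $S$ is bounded.

(ii) Let $q<p$ and $X:=\dbt$. By Minkowski's inequality, $\sbb$ is $q$-convex, so $X\prec U_q$ by Lemmas \ref{l2.1} and \ref{l3.1}. Together with (i), this gives $X\cong U_q\oplus X_1$ and $U_q\cong X\oplus X_2$ for some Banach spaces $X_1$ and $X_2$. The decomposition method of Pe\l czy\'nski \cite{pe1} now yields
$$X\cong U_q\oplus U_q\oplus X_1\cong U_q\oplus X\cong\ell^\infty(X\oplus X_2)\oplus X\cong\ell^\infty(X\oplus X_2)\cong U_q.$$

(iii) Let $q_0<q_1$, and pick $r\in(q_0,q_1)\setminus\{2\}$. Then $\ell^r\prec U_{q_0}$ by Lemma \ref{l3.1}, whereas $\ell^r\not\prec U_{q_1}$ by Lemma \ref{l3.2}. Theorem \ref{t3.1} is proved.
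\end{proof}

\section{Uniform Approximation on Trees}\label{s4}

In this section, $p\in[1,\infty)$ is fixed and all index sets are finite. We state the approximation theorem first. Subsection \ref{s4.1} treats a special case, and Subsection \ref{s4.2} reduces the general case to it.

\begin{definition}\label{d4.1}
A \emph{weighted tree} is a triple $(\Omega,\cl,c)$. Here $\Omega$ is a finite set, $\cl$ is a family of nonempty subsets covering $\Omega$, any two of which are nested or disjoint, and $c:\cl\to(0,\infty)$ is an arbitrary function, called the \emph{capacity}. For a normed space $V$, the \emph{tree space} $Y(V)$ \emph{of exponent $p$} consists of the functions $x:\Omega\to V$, with
$$\|x\|^p:=\max_{A\in\cl}\frac1{c(A)}\sum_{y\in A}\|x(y)\|_V^p.$$
\end{definition}

If a construction lists the same set several times, we keep its least capacity. Empty sets are discarded.

\begin{theorem}\label{t4.1}
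Let $q\in[1,\infty]$. The family of all tree spaces $Y(\ell^q_d)$ of exponent $p$, over all weighted trees and all $d\in\nn$, has the uniform approximation property with $\Lambda=60$.
\end{theorem}

It is convenient to change the density. We call a measure $\mu$ on $\Omega$ \emph{admissible} if every point has positive mass and $\mu(A)\le c(A)$ for all $A\in\cl$. For such $\mu$, we put
$$\|g\|_\mu^p:=\max_{A\in\cl}\frac1{c(A)}\int_A|g|^p\,d\mu\le\|g\|_\infty^p,$$
and we write $\langle g\rangle_B$ for the $\mu$-mean of $g$ over $B$. An \emph{$m$-coloring} is a map $\kappa:\Omega\to\{1,\dots,m\}$. A \emph{function of $\kappa$} is a function that is constant on each color class.

\subsection{Trees with Heavy Points}\label{s4.1}

We first assume that each point carries a fixed fraction of the capacity of some set containing it. The rank in the next lemma depends on that fraction, but the norm does not.

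\begin{lemma}\label{l4.1}
Let $K\ge1$, let $\mu$ be admissible, and let $\kappa$ be an $m$-coloring. Suppose that each $y\in\Omega$ belongs to some $A\in\cl$ with $c(A)\le K\mu(\{y\})$. Then there is a conditional expectation $T$ with respect to $\mu$ that fixes all functions of $\kappa$, has rank bounded in terms of $m$ and $K$ only, and satisfies $\|Tg\|_\mu^p\le12\|g\|_\mu^p$.
\end{lemma}

\begin{proof}
We add all singletons to $\cl$, with $c(\{y\}):=\min_{A\ni y}c(A)$. This changes neither the norm nor admissibility. The hypothesis gives
\begin{equation}\label{4.1}
\|g\|_\infty^p\le K\|g\|_\mu^p\qquad\text{and}\qquad\sum_{y\in A}c(\{y\})\le Kc(A)\quad\text{for all}\ A\in\cl.
\end{equation}

\emph{Step 1.} We remove the nearly redundant sets. Run through $\cl$ in order of increasing cardinality, and keep all singletons. For any other set $A$, the maximal kept proper subsets of $A$ partition $A$. Keep $A$ if their capacities add up to at least $2c(A)$. Let $\cl_1$ be the family of kept sets, and let $\|\cdot\|_{(1)}$ be the norm defined by $\cl_1$ and $\mu$. The rule for discarding a set shows that $\|g\|_\mu^p\le2\|g\|_{(1)}^p$.

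Fix $A\in\cl_1$. Let $\Sigma$ be the total capacity of the members of $\cl_1$ inside $A$ that are not singletons, and let $\sigma:=\sum_{y\in A}c(\{y\})$. Adding the inequalities by which these members were kept gives $2\Sigma\le\Sigma+\sigma$. By \eqref{4.1}, it follows that
\begin{equation}\label{4.2}
\sum_{A'\in\cl_1,\ A'\subset A}c(A')\le2Kc(A).
\end{equation}
Let the \emph{generation} $\operatorname{gen}(A)$ be the number of members of $\cl_1$ that strictly contain $A$. Let $t_d$ be the part of the sum in \eqref{4.2} with $\operatorname{gen}(A')\ge\operatorname{gen}(A)+d$. Applying \eqref{4.2} to the sets of generation $\operatorname{gen}(A)+d$, we find that $t_d\le2K(t_d-t_{d+1})$. Thus $t_d\le2K(1-\frac1{2K})^dc(A)$, and there is $D\in\nn$, depending only on $K$, such that
\begin{equation}\label{4.3}
t_D\le c(A).
\end{equation}

\emph{Step 2.} We pass to a tree of height $2D$. For $k\ge0$, let
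$$\Omega^k:=\{y\in\Omega:\ kD\le\operatorname{gen}(\{y\})<(k+1)D\}.$$
For $y\in\Omega^k$ and $h\in\{1,\dots,2D\}$, let $A_h(y)$ be the member of $\cl_1$ that contains $y$ and whose generation is nearest to $(k+1)D-h$. Put $B_h(y):=A_h(y)\cap\Omega^k$ and $c_h(B_h(y)):=c(A_h(y))$. The sets $B_h(y)$ form a partition $\cp_h$ of $\Omega$, and $\cp_h$ refines $\cp_{h+1}$. Define
$$\|g\|_{(2)}^p:=\max_{1\le h\le2D}\ \max_{B\in\cp_h}\frac1{c_h(B)}\int_B|g|^p\,d\mu.$$

Let $A\in\cl_1$ and $kD\le\operatorname{gen}(A)<(k+1)D$. Then $A$ does not meet $\Omega^j$ for $j<k$. Each of $A\cap\Omega^k$ and $A\cap\Omega^{k+1}$ is empty or belongs to some $\cp_h$ with capacity $c(A)$. For $j\ge k+2$, the set $A\cap\Omega^j$ is the union of the sets $A'\cap\Omega^j$, where $A'\subset A$ has generation $jD$. Each of these is empty or belongs to $\cp_D$ with capacity $c(A')$. By \eqref{4.3}, their capacities, summed over all $j\ge k+2$, do not exceed $c(A)$. Hence $\|g\|_{(1)}^p\le3\|g\|_{(2)}^p$, and so
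\begin{equation}\label{4.4}
\|g\|_{(2)}^p\le\|g\|_\mu^p\le6\|g\|_{(2)}^p.
\end{equation}

\emph{Step 3.} We refine the coloring. Put $\zeta:=1/(2K)$ and $\kappa_0:=\kappa$. Suppose that $\kappa_{h-1}$ has been defined, with values in a finite set $\Gamma_{h-1}$. For $B\in\cp_h$, let $\theta(B):=\mu(B)/c_h(B)\in(0,1]$, and let $\rho(B)$ be the distribution of $\kappa_{h-1}$ under the normalized restriction of $\mu$ to $B$. Divide the product of $[0,1]$ and the probability simplex over $\Gamma_{h-1}$ into finitely many pieces of $\ell^1$-diameter at most $\zeta$. The \emph{type} of $B$ is the piece that contains $(\theta(B),\rho(B))$. Set
$$\kappa_h(y):=\big(\kappa_{h-1}(y),\ \text{type of}\ B_h(y)\big).$$
By induction, the number of values of $\kappa_{2D}$ is bounded in terms of $m$ and $K$. Let $T$ be the conditional expectation with respect to $\kappa_{2D}$. It fixes all functions of $\kappa$.

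Let $\|g\|_\mu\le1$ and $B\in\cp_h$. By \eqref{4.1}, $|g|^p\le K$ and $|Tg|^p\le K$. Let $W$ be the union of those $B'\in\cp_h$ for which the members of $\cp_h,\dots,\cp_{2D}$ containing $B'$ have the same types as the members containing $B$. Then $W$ is a union of level sets of $\kappa_{2D}$, and on $W$ the function $Tg$ is a function of $\kappa_{h-1}$. The distribution of $\kappa_{h-1}$ on $W$ is a convex combination of the $\rho(B')$, so it is within $\zeta$ of $\rho(B)$. By this and Jensen's inequality,
$$\langle|Tg|^p\rangle_B\le\langle|Tg|^p\rangle_W+K\zeta\le\langle|g|^p\rangle_W+K\zeta\le\langle|g|^p\rangle_{B'}+K\zeta$$
for one of the sets $B'$. Since $\theta(B)\le\min\{1,\theta(B')+\zeta\}$, we obtain
$$\theta(B)\langle|Tg|^p\rangle_B\le\theta(B')\langle|g|^p\rangle_{B'}+2K\zeta\le2.$$
Thus $\|Tg\|_{(2)}^p\le2$, and \eqref{4.4} gives Lemma \ref{l4.1}.
\end{proof}

\subsection{General Trees}\label{s4.2}

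To create heavy points, we merge the points of $\Omega$ into blocks. A member of $\cl$ may cut a block, and this is harmless only where the colors are evenly mixed inside the block. We therefore use many block sizes and average over them.

\begin{proposition}\label{p4.1}
Let $\mu$ be admissible, let $\kappa$ be an $m$-coloring, and let $\eta\in(0,1)$. Then there are a positive linear operator $T$ and a function $\phi:\Omega\to[0,1]$ such that

{\rm (i)} $\|Tg\|_\mu^p\le60\|g\|_\mu^p$, and the rank of $T$ is bounded in terms of $m$ and $\eta$ only;

{\rm (ii)} $Tg=\phi g$ for every function $g$ of $\kappa$;

{\rm (iii)} $\int_A(1-\phi)\,d\mu\le\eta c(A)$ for all $A\in\cl$.
\end{proposition}

\begin{proof}
Put $\delta:=\eta/(4m)$ and $L:=\lceil4/(\eta\delta^2)\rceil$, and let $\ve_i:=\delta^{L+1-i}$ for $0\le i\le L$.

\emph{Step 1.} We define pairwise disjoint \emph{$i$-blocks} by induction on $i$. The $0$-blocks are the singletons. Given the $(i-1)$-blocks, run through $\cl$ in order of increasing cardinality. At the set $A$, let $B$ be the union of the $(i-1)$-blocks that are contained in $A$ and have not yet been used. If $\mu(B)\ge\ve_ic(A)$, declare $B$ an $i$-block and mark those $(i-1)$-blocks as used. Otherwise do nothing. Thus, for $i\ge1$,
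\begin{equation}\label{4.5}
\text{every $i$-block $B$ lies in some $A\in\cl$ with $c(A)\le\mu(B)/\ve_i$.}
\end{equation}

For $A\in\cl$, let $A^{(i)}$ be the union of the $i$-blocks contained in $A$. Then $A=A^{(0)}\supset A^{(1)}\supset\cdots\supset A^{(L)}$. If an $(i-1)$-block inside $A$ was used before $A$ was reached, then it was used at a subset of $A$, and so it lies in $A^{(i)}$. The remaining $(i-1)$-blocks inside $A$ are either merged at $A$ or have total mass less than $\ve_ic(A)$. Consequently,
\begin{equation}\label{4.6}
\mu(A^{(i-1)}\setminus A^{(i)})\le\ve_ic(A)\qquad\text{and}\qquad\mu(A\setminus A^{(i)})\le2\ve_ic(A).
\end{equation}
The second inequality also holds for $i=0$.

\emph{Step 2.} If $y$ belongs to an $i$-block $B$, let $\rho_i(y)\in\rr^m$ be the vector with entries $\mu(B\cap\{\kappa=k\})/\mu(B)$. For $1\le i\le L$, let $G_i$ be the set of points $y$ that belong to an $i$-block and satisfy
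\begin{equation}\label{4.7}
\rho_i(y)_{\kappa(y)}\ge\delta\qquad\text{and}\qquad\rho_{i-1}(y)_{\kappa(y)}\le2\rho_i(y)_{\kappa(y)}.
\end{equation}
We set $\phi:=L^{-1}\sum_{i=1}^L\chi_{G_i}$ and verify (iii).

The set $A^{(L)}$ is a union of $i$-blocks for each $i\le L$. On this set, the $\rho_i$ are the conditional expectations of $\rho_0$ with respect to successively coarser partitions. Their differences are orthogonal and $|\rho_0|=1$, so
$$\sum_{i=1}^L\int_{A^{(L)}}|\rho_{i-1}-\rho_i|^2\,d\mu\le\mu(A^{(L)})\le c(A).$$
For each $i$, the first condition in \eqref{4.7} fails on a subset of $A^{(L)}$ of mass at most $m\delta c(A)$. Where the first condition holds and the second fails, we have $|\rho_{i-1}-\rho_i|\ge\delta$. Using also \eqref{4.6}, we conclude that
$$\int_A(1-\phi)\,d\mu\le\Big(2\delta+m\delta+\frac1{L\delta^2}\Big)c(A)\le\eta c(A).$$

\emph{Step 3.} Fix $i\in\{1,\dots,L\}$. We construct a positive operator $T_i$ that satisfies (i) and maps each function $g$ of $\kappa$ to $\chi_{G_i}g$. The mean of $T_1,\dots,T_L$ then satisfies (i) and (ii). If $G_i$ is empty, take $T_i:=0$.

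A \emph{cell} is a set $C=B\cap\{\kappa=k\}$, where $B$ is an $i$-block and $\mu(C)\ge\delta\mu(B)$. The cells cover $G_i$. Let $\Omega'$ be the set of cells, with the measure and the coloring inherited from $\Omega$. For $A\in\cl$, let $A'$ be the set of cells whose $i$-block lies in $A$, and give $A'$ the capacity $c(A)$. This defines a weighted tree on $\Omega'$ for which $\mu$ is admissible. Denote its norm by $\|\cdot\|'_\mu$. By \eqref{4.5}, Lemma \ref{l4.1} applies to it with $K=1/\ve_0$. Let $T'$ be the resulting conditional expectation.

Define $(Rg)_C:=\langle g\rangle_C$. By Jensen's inequality, $\|Rg\|'_\mu\le\|g\|_\mu$. For a function $z$ on $\Omega'$, let $Sz$ equal $z_C$ on $C\cap G_i$ and vanish outside $G_i$. We claim that
\begin{equation}\label{4.8}
\|Sz\|_\mu^p\le5\qquad\text{whenever}\qquad\|z\|'_\mu\le1.
\end{equation}
By \eqref{4.5}, each $i$-block $B$ satisfies $\sum_{C\subset B}|z_C|^p\mu(C)\le\mu(B)/\ve_i$. In particular, $|Sz|^p\le1/(\delta\ve_i)=1/\ve_{i-1}$ everywhere. If $\widetilde B$ is an $(i-1)$-block inside $B$ and $C\subset B$ is a cell, then \eqref{4.7} gives
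$$\mu(\widetilde B\cap C\cap G_i)\le2\mu(\widetilde B)\frac{\mu(C)}{\mu(B)}.$$
Hence $\int_{\widetilde B}|Sz|^p\,d\mu\le2\mu(\widetilde B)/\ve_i$. This also holds for an $(i-1)$-block that lies in no $i$-block, since $Sz$ vanishes there. Now split $A\in\cl$ into $A^{(i)}$, $A^{(i-1)}\setminus A^{(i)}$ and $A\setminus A^{(i-1)}$. The second part is a union of $(i-1)$-blocks. By \eqref{4.6},
$$\int_A|Sz|^p\,d\mu\le c(A)+\frac2{\ve_i}\,\mu(A^{(i-1)}\setminus A^{(i)})+\frac1{\ve_{i-1}}\,\mu(A\setminus A^{(i-1)})\le5c(A),$$
which is \eqref{4.8}. The operator $T_i:=ST'R$ has the required properties, and Proposition \ref{p4.1} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
Let $x_1,\dots,x_m$ lie in the unit ball of $Y(\ell^q_d)$, and let $\ve\in(0,1)$.

We first bound $d$ by the standard argument of \cite{pr}. Fix $y\in\Omega$, and put $\xi:=\sum_i|x_i(y)|\in\ell^q_d$. Split the support of $\xi$ into at most $d_0=d_0(m,\ve)$ classes, on each of which every ratio $x_i(y)/\xi$ varies by at most $\ve$. The restrictions of $\xi$ to the classes have disjoint supports. So they span an isometric copy of an $\ell^q$ space, and this span is the range of a contractive projection. Hence there are contractions $\alpha_y:\ell^q_d\to\ell^q_{d_0}$ and $\beta_y:\ell^q_{d_0}\to\ell^q_d$ with
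$$\|\beta_y\alpha_yx_i(y)-x_i(y)\|\le2\ve\|\xi\|.$$
Acting pointwise, they define contractions $\alpha$ and $\beta$ between $Y(\ell^q_d)$ and $Y(\ell^q_{d_0})$, with $\|\beta\alpha x_i-x_i\|\le2m\ve$. An operator $T$ that works for the vectors $\alpha x_i$ gives the operator $\beta T\alpha$ for the $x_i$, with an additional error of at most $2m\ve$. We may therefore assume that $d=d_0$.

Write $V:=\ell^q_{d_0}$. Choose a strictly positive $\xi_0$ in the unit ball of $Y(\cc)$, and define
$$\mu(\{y\})^{1/p}:=\frac1{m+1}\Big(\xi_0(y)+\sum_{i=1}^m\|x_i(y)\|_V\Big).$$
Then $\mu$ is admissible. Division by $\mu(\{y\})^{1/p}$ identifies $Y(V)$ with the space of $V$-valued functions normed by $\|\cdot\|_\mu$. It turns $x_i$ into a function $g_i$ with values in the ball of radius $m+1$. Round $g_i$ to a function $\widetilde g_i$ with values in a fixed finite $\ve$-net of that ball. Then $\|g_i-\widetilde g_i\|_\mu\le\ve$, and $\kappa:=(\widetilde g_1,\dots,\widetilde g_m)$ is a coloring whose number of colors is bounded in terms of $m$ and $\ve$.

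Apply Proposition \ref{p4.1} with $\eta:=\ve^p(m+1)^{-p}$. Since $T$ is positive, it acts on $V$-valued functions with norm at most $60$, and its rank is multiplied by $d_0$. By (ii) and (iii), $\|T\widetilde g_i-\widetilde g_i\|_\mu\le\ve$. Hence $\|Tg_i-g_i\|_\mu\le62\ve$. Since $\ve$ is arbitrary, Theorem \ref{t4.1} follows.
\end{proof}

\section{Approximation Properties of $\dbt$ and $\dft$}\label{s5}

We now apply Theorems \ref{t3.1} and \ref{t4.1} to the function spaces. The following is the main result of the paper.

\begin{theorem}\label{t5.1}
Let $s\in\rr$, $\tau\in[0,\infty)$, $p\in[1,\infty)$ and $q\in[1,\infty]$.

{\rm (i)} Suppose that $\tau\in(0,1/p)$ and $q\notin\{p,\infty\}$, or that $\tau=1/p$ and $q<p$. Then $\dbt$ fails the compact approximation property, and hence the approximation property. So does one of its separable reflexive complemented subspaces.

{\rm (ii)} If $q\in\{p,\infty\}$, or $\tau=0$, or $\tau>1/p$, then $\dbt$ has the uniform approximation property.

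{\rm (iii)} If $p>1$, then $\dft$ has the uniform approximation property.
\end{theorem}

\begin{proof}
(i) Let $X$ be the lattice of Lemma \ref{l2.3} with $r=q+1$ and $u=q+2$. As a closed sublattice of $\ell^u(L^r(0,1))$, it is separable, reflexive and $q$-convex. By Theorem \ref{t3.1}(i), $X\prec\dbt$. Since $X$ fails the compact approximation property, so does $\dbt$.

For (ii) and (iii), by Lemmas \ref{l2.1} and \ref{l2.2}, it suffices to treat the finite sections of $\sbb$ and $\sff$. By Theorem \ref{t4.1}, we only need to show that they are complemented in tree spaces with uniform constants. Let $\mathcal F\subset\cq$ be the finite set defining a section.

(ii) If $q=p$, the section is the scalar tree space on $\mathcal F$ with the sets $\{Q\in\mathcal F:Q\subset P\}$ and the capacities $|P|^{\tau p}$. If $q=\infty$, the same is true with the sets $\{Q\in\mathcal F\cap\cq_j:Q\subset P\}$. If $\tau=0$ and $q<\infty$, the norm of $\sbb$ is equivalent to that of $\ell^q(\ell^p)$, and each $\ell^q_k(\ell^p_d)$ is a tree space of exponent $q$ with a single set. If $\tau>1/p$, summing a geometric series shows that $\|t\|_{\sbb}$ is equivalent to $\sup_Q|Q|^{-\tau}|t_Q|$. This is the norm of a tree consisting of singletons.

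(iii) If $\tau>1/p$, or if $\tau=1/p$ and $q=\infty$, then $\|t\|_{\sff}$ is likewise equivalent to $\sup_Q|Q|^{1/p-\tau}|t_Q|$. If $\tau=1/p$ and $q<\infty$, then $f^{1/p}_{p,q}=f^{1/q}_{q,q}$ with equivalent norms, by \cite[Corollary 5.7]{fj}. The latter space is $b^{1/q}_{q,q}$ up to a rescaling of the coordinates, and so it is covered by (ii).

It remains to consider $\tau\in[0,1/p)$. Let $J:=\{j_Q:Q\in\mathcal F\}$ and $j_0:=\max J$. Let $\Omega$ be the set of cubes in $\cq_{j_0}$ that lie in a member of $\mathcal F$. Consider the families $g=\{g_j\}_{j\in J}$ of functions that are constant on each cube of $\Omega$ and vanish elsewhere, with the norm
$$\|g\|:=\sup_{P\in\cq,\ j_P\le j_0}\frac1{|P|^\tau}\Big\|\Big(\sum_{j\in J}|g_j|^q\Big)^{1/q}\Big\|_{L^p(P)}.$$
They form a tree space $Y(\ell^q_{\sharp J})$ of exponent $p$. Define
$$(St)_j:=\sum_{Q\in\mathcal F\cap\cq_j}t_Q\chi_Q,\qquad(Rg)_Q:=\frac1{|Q|}\int_Qg_{j_Q}(x)\,dx\quad\text{for}\ Q\in\mathcal F.$$
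Then $RS=\mathrm{id}$. On a cube $P$, the terms of $St$ with $Q\subset P$ are controlled by the definition of $\|t\|_{\sff}$. Since $\tau<1/p$, the other terms are bounded pointwise by
$$\sum_{Q\supsetneq P}|t_Q|\le\sum_{Q\supsetneq P}|Q|^{\tau-1/p}\|t\|_{\sff}\ls|P|^{\tau-1/p}\|t\|_{\sff}.$$
Thus $\|S\|\ls1$.

Let $\mathbb E_j$ denote averaging over the cubes of $\cq_j$. The map $\{h_j\}_j\mapsto\{\mathbb E_jh_j\}_j$ is bounded on $L^p(\ell^q)$ for $p\in(1,\infty)$ and $q\in[1,\infty]$. For $q>1$, this follows from the vector-valued maximal inequality \cite{fs}. For $q=1$, it follows by duality from the case $q=\infty$. Applying it to $h_j=g_j\chi_P$, for each $P$ that contains a member of $\mathcal F$, we obtain $\|R\|\ls1$. The constants do not depend on $\mathcal F$, and Theorem \ref{t5.1} is proved.
\end{proof}

\begin{remark}\label{r5.1}
Among the spaces of Definition \ref{d2.1}, Theorem \ref{t5.1} leaves out $\dot B^{s,1/p}_{p,q}(\rn)$ with $p<q<\infty$. There the walk in the proof of Proposition \ref{p3.1} has no downward step, and we do not know whether the approximation property holds. We also make no claim about $\dot F^{s,\tau}_{1,q}(\rn)$ with $q>1$.
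\end{remark}

\begin{remark}\label{r5.2}
By \cite{yy1,syy}, we have $\mathrm{BMO}(\rn)=\dot F^{0,1/2}_{2,2}(\rn)$,
$$Q_\alpha(\rn)=\dot F^{\alpha,1/2-\alpha/n}_{2,2}(\rn)\qquad\text{and}\qquad\mathcal M^u_p(\rn)=\dot F^{0,1/p-1/u}_{p,2}(\rn),$$
where $\alpha\in(0,\min\{1,n/2\})$ and $1<p\le u<\infty$. So Theorem \ref{t5.1}(iii) contains the theorem of Jones \cite{jones}, and it gives the uniform approximation property for the $Q$ spaces and the Morrey spaces.
\end{remark}

Our last statement separates the two scales as Banach spaces. It also records what the failure means for the separable part of $\dbt$.

\begin{corollary}\label{c5.1}
Let $s$, $\tau$, $p$ and $q$ be as in Theorem \ref{t5.1}(i).

{\rm (i)} The space $\dbt$ is not isomorphic to a complemented subspace of any space in Theorem \ref{t5.1}(ii) or (iii), in any dimension.

{\rm (ii)} The closed linear span of the Lemari\'e-Meyer wavelets in $\dbt$ has an unconditional basis, but fails the uniform approximation property.
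\end{corollary}

\begin{proof}
Part (i) holds because the approximation property passes to complemented subspaces. By Lemma \ref{l2.1}, the wavelets form an unconditional basis of their closed span, and the finite sections of $\sbb$ are uniformly complemented in it. If this span had the uniform approximation property, then so would $\sbb$, by Lemma \ref{l2.2}, and hence $\dbt$. This contradicts Theorem \ref{t5.1}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{acpp} G. Alberti, M. Cs\"ornyei, A. Pe\l czy\'nski and D. Preiss, $BV$ has the bounded approximation property, J. Geom. Anal. 15 (2005), 1-7.

\bibitem{bchyy} F. Bu, Y. Chen, T. Hyt\"onen, D. Yang and W. Yuan, Real-variable theory of matrix-weighted multi-parameter Besov-Triebel-Lizorkin-type spaces, arXiv:2603.25137.

\bibitem{ca} P. G. Casazza, Approximation properties, in: Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, Amsterdam, 2001, 271-316.

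\bibitem{en} P. Enflo, A counterexample to the approximation problem in Banach spaces, Acta Math. 130 (1973), 309-317.

\bibitem{ejpx} M. Ess\'en, S. Janson, L. Peng and J. Xiao, $Q$ spaces of several real variables, Indiana Univ. Math. J. 49 (2000), 575-615.

\bibitem{fs} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971), 107-115.

\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34-170.

\bibitem{gr} A. Grothendieck, Produits tensoriels topologiques et espaces nucl\'eaires, Mem. Amer. Math. Soc. 16 (1955).

\bibitem{jo} W. B. Johnson, A complementably universal conjugate Banach space and its relation to the approximation problem, Israel J. Math. 13 (1972), 301-310.

\bibitem{jones} P. W. Jones, BMO and the Banach space approximation problem, Amer. J. Math. 107 (1985), 853-893.

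\bibitem{kp} M. I. Kadec and A. Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$, Studia Math. 21 (1962), 161-176.

\bibitem{lsuyy} Y. Liang, Y. Sawano, T. Ullrich, D. Yang and W. Yuan, New characterizations of Besov-Triebel-Lizorkin-Hausdorff spaces including coorbits and wavelets, J. Fourier Anal. Appl. 18 (2012), 1067-1111.

\bibitem{lt} J. Lindenstrauss and L. Tzafriri, Classical Banach Spaces II: Function Spaces, Springer, Berlin, 1979.

\bibitem{mu} P. F. X. M\"uller, Isomorphisms between $H^1$ Spaces, Birkh\"auser, Basel, 2005.

\bibitem{pe1} A. Pe\l czy\'nski, Projections in certain Banach spaces, Studia Math. 19 (1960), 209-228.

\bibitem{pe2} A. Pe\l czy\'nski, Universal bases, Studia Math. 32 (1969), 247-268.

\bibitem{pr} A. Pe\l czy\'nski and H. P. Rosenthal, Localization techniques in $L^p$ spaces, Studia Math. 52 (1975), 263-289.

\bibitem{syy} Y. Sawano, D. Yang and W. Yuan, New applications of Besov-type and Triebel-Lizorkin-type spaces, J. Math. Anal. Appl. 363 (2010), 73-85.

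\bibitem{sz1} A. Szankowski, A Banach lattice without the approximation property, Israel J. Math. 24 (1976), 329-337.

\bibitem{sz2} A. Szankowski, $B(H)$ does not have the approximation property, Acta Math. 147 (1981), 89-108.

\bibitem{yy1} D. Yang and W. Yuan, A new class of function spaces connecting Triebel-Lizorkin spaces and $Q$ spaces, J. Funct. Anal. 255 (2008), 2760-2809.

\bibitem{yy2} D. Yang and W. Yuan, New Besov-type spaces and Triebel-Lizorkin-type spaces including $Q$ spaces, Math. Z. 265 (2010), 451-480.

\bibitem{ysy} W. Yuan, W. Sickel and D. Yang, Morrey and Campanato Meet Besov, Lizorkin and Triebel, Lecture Notes in Mathematics 2005, Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
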